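# A short real-variable proof of the path criterion for non-exponential ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Kim proved that an ergodic continuous-time Markov chain with arbitrarily strong trapping cycles is not exponentially ergodic. Their proof rests on Kingman's theorem on return times, which they establish by Laplace transforms and analytic continuation. We give a self-contained proof in about half a page, using one differential inequality and one telescoping product. The key estimate is that $P^t(x,x)\le \pi(x)+Be^{-\eta t}$ implies $\mathbb P_\pi(T_x>t)\le e^{-rt}$, where $T_x$ is the hitting time of $x$ and $r=\pi(x)\eta/(\pi(x)+B)$. The rate is sharp, and reversibility is not needed. We also give a short proof of the application to reaction networks.

## 1. Introduction

### The theorem

Let $X$ be an irreducible, non-explosive continuous-time Markov chain on a countable set $\mathbb S$ with at least two states. Write $q_{z,w}$ for its jump rates ($z\ne w$), $q_z=\sum_{w\ne z}q_{z,w}<\infty$ for the total rates, and $P^t$ for the transition function. Paths are right-continuous. We assume throughout that $X$ is ergodic, with stationary distribution $\pi$. By irreducibility, $\pi(z)>0$ for every $z$. This is the setting of [8].

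A *cycle* is a list $\gamma=(z_1,\dots,z_M,z_{M+1}=z_1)$ with $M\ge2$ in which every step $z_m\to z_{m+1}$ is a jump of positive rate. States may repeat. For $0<\rho<\min_m q_{z_m}$, put
$$
F(\gamma,\rho)=\prod_{m=1}^M\frac{q_{z_m,z_{m+1}}}{q_{z_m}-\rho}.
$$

**Theorem 1** (Kim and Kim [8, Theorem 2.1]). *Assume $\inf_zq_z>0$. Suppose there is a state $x$ such that, for every $\rho\in(0,\inf_z q_z)$, some cycle $\gamma$ avoiding $x$ has $F(\gamma,\rho)>1$. Then $X$ is non-exponentially ergodic: there are no constants $B,\eta>0$ such that*
$$
\|P^t(x,\cdot)-\pi\|_{\mathrm{TV}}\le Be^{-\eta t}\qquad\text{for all }t\ge0. \tag{1}
$$

### Previous work

Let $\tau$ be the return time to $x$. The proof in [8] builds excursions from $x$ that wind many times around $\gamma$, and deduces that $\mathbb E_xe^{\rho\tau}=\infty$ for every $\rho>0$. The substantial step is then the implication

> exponential convergence $\Longrightarrow$ the return time has an exponential moment.

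This is due to Kendall [7] in discrete time and to Kingman [9] in continuous time. Its proof in [8, Appendix A] has three ingredients:

1. a renewal formula relating the Laplace transforms of $P^t(x,x)$ and of the return time;
2. an analytic continuation of that formula to a neighbourhood of the origin;
3. the Landau–Pringsheim theorem, quoted without proof, that the Laplace transform of a positive measure is singular at its abscissa of convergence.

I know of no simpler complete proof of Theorem 1 in the literature. The nearby results do not supply one:

- One can quote a drift characterization of exponential ergodicity, such as Tweedie's [13], but that result contains the implication above. The standard proof of Kendall's theorem [12, Theorem 15.1.1] is also complex-analytic.
- DuPre's coupling proof [6] concerns the opposite implication, from moments to convergence.
- A Poincaré inequality gives exponential moments of hitting times [1, 3, 4, 11]. This handles reversible chains, such as the non-exponentially ergodic example in [2]. It does not give Theorem 1, because without reversibility convergence at an exponential rate need not imply an $L^2$ spectral gap (see [10]).

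### What is new

We prove the following quantitative statement directly.

**Proposition 2.** *Fix a state $x$, and let $a=\pi(x)$ and $T=\inf\{t\ge0:X_t=x\}$. Suppose that for some $B,\eta>0$,*
$$
P^t(x,x)\le a+Be^{-\eta t}\qquad\text{for all }t\ge0. \tag{2}
$$
*Put $r=a\eta/(a+B)$. Then:*

*(i) $\mathbb P_\pi(T>t)\le e^{-rt}$ for all $t\ge0$.*

*(ii) If $0<\rho<r$, then $q_z>\rho$ for all $z\ne x$, and $F(\gamma,\rho)\le1$ for every cycle $\gamma$ avoiding $x$.*

The main contribution is the proof of (i), which replaces all three ingredients listed above by an elementary differential inequality. The proof of (ii) replaces the construction of winding excursions by a telescoping product. Beyond the definition of the chain, we use only the strong Markov property, Fubini's theorem and calculus.

The two identities we start from are classical. They are the first-entrance decomposition and the first-jump equation for $\mathbb E_ze^{\rho T}$, which also underlies [13]. To my knowledge, the bound (i) for general chains and its proof are new.

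Section 2 is the entire proof of Theorem 1. Section 3 reproves the main application in [8]. Section 4 shows that $r$ is sharp, recovers Kingman's implication, and weakens the hypotheses of Theorem 1.

## 2. The proof

**Proof of Proposition 2(i).** Define
$$
u(t)=\mathbb P_\pi(T>t),\qquad v(t)=\mathbb E_\pi\big[e^{-\eta(t-T)};\,T\le t\big].
$$
By stationarity, the strong Markov property at $T$, and (2),
$$
a=\mathbb P_\pi(X_t=x)=\mathbb E_\pi\big[P^{t-T}(x,x);\,T\le t\big]\le a\big(1-u(t)\big)+Bv(t).
$$
Thus $au\le Bv$, or equivalently $r(u+v)\le\eta v$. By Fubini's theorem,
$$
\eta\int_0^tv(s)\,ds=\mathbb E_\pi\big[1-e^{-\eta(t-T)};\,T\le t\big]=1-u(t)-v(t).
$$
So $u+v$ is Lipschitz, equals $1$ at time $0$, and satisfies
$$
(u+v)'=-\eta v\le-r(u+v)\qquad\text{almost everywhere}.
$$
Hence $u(t)\le u(t)+v(t)\le e^{-rt}$. ∎

**Proof of Proposition 2(ii).** Let $h(z)=\mathbb E_ze^{\rho T}\ge1$. This is finite, since $\pi(z)h(z)\le\mathbb E_\pi e^{\rho T}<\infty$ by (i).

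Let $z\ne x$. Starting from $z$, the time $T$ is at least the first holding time, which is exponential with rate $q_z$. So $h(z)<\infty$ forces $\rho<q_z$. Conditioning on the first jump gives
$$
h(z)=\sum_{w\ne z}\frac{q_{z,w}}{q_z-\rho}\,h(w).
$$
Each term of the sum is therefore at most $h(z)$. For a cycle avoiding $x$, this gives
$$
F(\gamma,\rho)\le\prod_{m=1}^M\frac{h(z_m)}{h(z_{m+1})}=1. \qquad ∎
$$

**Proof of Theorem 1.** If (1) holds, so does (2). Then Proposition 2(ii) contradicts the hypothesis for any positive $\rho<\min(r,\inf_zq_z)$. ∎

*Remark.* The function $u+v$ has a simple meaning. Add to $T$ an independent exponential time of rate $\eta$. The sum has survival function $u+v$ and density $\eta v$. The proof of (i) says that its hazard rate is always at least $r$.

## 3. The application to reaction networks

A mass-action system consists of finitely many reactions $y\to y'$, with $y\ne y'$ in $\mathbb Z^d_{\ge0}$, and constants $\kappa_{y\to y'}>0$. The reaction $y\to y'$ moves the chain from $z$ to $z+y'-y$ at rate $\kappa_{y\to y'}\lambda_y(z)$. Here
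$$
\lambda_y(z)=\prod_{i=1}^d\frac{z_i!}{(z_i-y_i)!}
$$
if $z\ge y$ coordinatewise, and $\lambda_y(z)=0$ otherwise.

Consider reactions $R_m=(y^*_m\to y^*_{m+1})$ for $1\le m\le M$, with $y^*_{M+1}=y^*_1$. Given states $x_n\ge y_1^*$, put $x_n^m=x_n-y^*_1+y^*_m$. Following [8], these reactions form a *strong tier-1 cycle along $(x_n)$* if there is an index $m_0$ such that
$$
\lim_{n\to\infty}\frac{\lambda_{y^*_{m_0}}(x_n^{m_0})\,\lambda_y(x_n^m)}{\lambda_{y^*_m}(x_n^m)}=0 \tag{3}
$$
for every $m$ and every reaction $y\to y'$ other than $R_m$.

**Theorem 3.** *Suppose the chain is ergodic on a closed communicating class $\mathbb S$, and that there is a strong tier-1 cycle along an unbounded sequence $(x_n)$ in $\mathbb S$. Then (2), and hence (1), fails for every $x\in\mathbb S$ and all $B,\eta>0$.*

This contains [8, Theorem 3.2], where $(x_n)$ is required to be a "tier sequence". Such a sequence is unbounded by definition.

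**Proof.** Suppose (2) holds at $x$, and fix $\rho\in(0,r)$. Pass to a subsequence with $|x_n|\to\infty$. Let $\alpha_m$ be the rate of $R_m$ at $x_n^m$, and let $\beta_m$ be the total rate of all other reactions there. Both depend on $n$, and $\alpha_m>0$ because $x_n^m\ge y^*_m$.

So $\gamma_n=(x_n^1,\dots,x_n^M,x_n^1)$ is a cycle in $\mathbb S$ whose $m$th jump has rate at least $\alpha_m$. It avoids $x$ for large $n$. By Proposition 2(ii) and $\log s\le s-1$,
$$
0\le-\log F(\gamma_n,\rho)\le\sum_{m=1}^M\log\frac{\alpha_m+\beta_m-\rho}{\alpha_m}\le\sum_{m=1}^M\frac{\beta_m-\rho}{\alpha_m}\le\sum_{m=1}^M\frac{\beta_m}{\alpha_m}-\frac{\rho}{\alpha_{m_0}}.
$$
Thus $\rho\le\sum_m\alpha_{m_0}\beta_m/\alpha_m$. The right side tends to $0$ by (3), a contradiction. ∎

## 4. Complements

Nothing in this section is needed for Theorems 1 and 3.

### 4.1. The rate is sharp

Take three states $x,y,y'$. Let $x\to y$ have rate $\alpha>0$, let $y\to x$ and $y'\to x$ have rate $\beta>0$, and let $y\to y'$ and $y'\to y$ have rate $1$. The indicator of $\{X_t=x\}$ is a two-state chain, so
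$$
a=\frac{\beta}{\alpha+\beta},\qquad P^t(x,x)=a+(1-a)e^{-(\alpha+\beta)t}.
$$
With $B=1-a$ and $\eta=\alpha+\beta$ we get $r=\beta$. On the other hand,
$$
\mathbb P_\pi(T>t)=(1-a)e^{-\beta t},\qquad F\big((y,y',y),\rho\big)=(1+\beta-\rho)^{-2}.
$$
The last quantity exceeds $1$ for $\beta<\rho<\beta+1$. So $r$ cannot be increased in either part of Proposition 2.

For a reversible chain with spectral gap $g>0$, condition (2) holds with $B=1-a$ and $\eta=g$. Part (i) then gives the classical bound $\mathbb P_\pi(T>t)\le e^{-\pi(x)gt}$; see [1, Chapter 3].

### 4.2. Kingman's implication

Start the chain at $x$. Let $J$ be the first jump time and $\tau=\inf\{t>J:X_t=x\}$. The following is a quantitative form of [8, Theorem 1.1].

**Corollary 4.** *If (2) holds, then $\mathbb E_xe^{\rho\tau}<\infty$ for $0<\rho<\min(r,q_x)$.*

**Proof.** The variable $U=\tau-J$ is independent of $J$. If $J\le1$ and $U>1+t$, the chain avoids $x$ during $[1,1+t]$. By stationarity and Proposition 2(i),
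$$
a\,(1-e^{-q_x})\,\mathbb P_x(U>1+t)\le\mathbb P_\pi\big(X_s\ne x\text{ for all }s\in[1,1+t]\big)=\mathbb P_\pi(T>t)\le e^{-rt}.
$$
Hence $\mathbb E_xe^{\rho\tau}=\mathbb E_xe^{\rho J}\,\mathbb E_xe^{\rho U}<\infty$. ∎

For the general theory relating such moments to exponential ergodicity, see [5].

### 4.3. The cycles need not avoid a common state

Call the chain a *ring* if every state has exactly one possible successor. By irreducibility, a ring is finite and each of its cycles visits every state. In particular, a chain satisfying the hypothesis of Theorem 1 is not a ring.

**Corollary 5.** *Suppose $X$ is not a ring, and that for arbitrarily small $\rho>0$ there is a cycle $\gamma$ for which $F(\gamma,\rho)$ is defined and at least $1$. Then for every state $x$ and every $\eta>0$,*
$$
\limsup_{t\to\infty}e^{\eta t}\big(P^t(x,x)-\pi(x)\big)=+\infty.
$$

**Proof.** Otherwise (2) holds for some $x$, $B$ and $\eta$. We show that, once $\rho$ is small enough, $F(\gamma,\rho)<1$ for every cycle for which it is defined.

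For cycles avoiding $x$, this holds for all $\rho<r$ by Proposition 2(ii), because $F$ is strictly increasing in $\rho$.

A cycle through $x$ can be rotated and cut into *excursions*, meaning cycles that visit $x$ exactly at their two ends. Since $F$ is multiplicative, it suffices to treat an excursion $\sigma$. Let $A_\sigma$ be the event that the chain started at $x$ follows $\sigma$ up to time $\tau$. Given $A_\sigma$, the holding times are independent exponential variables, so
$$
F(\sigma,\rho)=\mathbb E_x[e^{\rho\tau};A_\sigma]\le\mathbb P_x(A_\sigma)+\mathbb E_xe^{\rho\tau}-1.
$$

Some state has two possible successors, so by irreducibility there are at least two excursions. The events $A_\sigma$ are disjoint and have positive probability. Hence $\sup_\sigma\mathbb P_x(A_\sigma)<1$. By Corollary 4 and dominated convergence, $\mathbb E_xe^{\rho\tau}\to1$ as $\rho\downarrow0$. So for small $\rho$ the right side is below $1$ for all $\sigma$ simultaneously. ∎

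Rings must be excluded. They are finite, hence exponentially ergodic, yet $F(\gamma,\rho)>1$ for all their cycles.
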